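\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\title{Necessary and Sufficient Conditions for the Non-Compact Yamabe Problem of Negative Curvature Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in two settings, exactly when a non-compact manifold of dimension $n\geq3$ carries a complete conformal metric of constant negative scalar curvature. The first setting is that of all locally conformally flat manifolds, with no assumption on the curvature, the topology or the developing map. Here the only obstruction is an ideal boundary point which is thin in the sense of a Wiener test. As a consequence, every locally conformally flat open three-manifold with $\pi_2=0$ is conformal to a complete manifold of constant scalar curvature. The second setting is that of complete manifolds whose scalar curvature is uniformly negative at infinity. Here the metric exists if and only if the volume is infinite or the conformal Laplacian has a negative eigenvalue, which answers a question of Hogg and Nguyen.
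\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a connected non-compact Riemannian manifold of dimension $n\geq 3$. The non-compact Yamabe problem asks for a complete metric $\tilde g=u^{\frac{4}{n-2}}g$ of constant scalar curvature. The scalar curvature of $\tilde g$ is expressed through the conformal Laplacian $L_g$ by
\[
S_{\tilde g}=u^{-p}L_gu,\qquad L_g:=-c_n\Delta_g+S_g,\qquad c_n:=\frac{4(n-1)}{n-2},\qquad p:=\frac{n+2}{n-2}.
\]
On a compact manifold there is always a solution, by the work of Yamabe \cite{Yam}, Trudinger \cite{Tru}, Aubin \cite{Aub} and Schoen \cite{Sch}. Jin \cite{Jin} showed that this fails without compactness. The task is therefore to characterise the conformal classes which contain a solution.

We treat the problem of negative curvature type, $S_{\tilde g}\equiv-n(n-1)$, for which the equation is
\begin{equation}\label{Ya}
-c_n\Delta_gu+S_gu=-n(n-1)u^{p}.\tag{Ya}
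\end{equation}
We call $(M,g)$ \emph{solvable} if \eqref{Ya} has a positive solution for which $\tilde g$ is complete.

There are two main lines of earlier work. One begins with Loewner and Nirenberg \cite{LN} and concerns open subsets of a compact manifold; see Aviles and McOwen \cite{AMa}, Andersson, Chru\'sciel and Friedrich \cite{ACF} and Finn \cite{Fin}. For domains in $\Sp^n$, Labutin \cite{Lab05} found a necessary and sufficient condition. (For the other signs on such domains see \cite{SY,Kar,LZ}.) The other line begins with Aviles and McOwen \cite{AMb} and concerns complete metrics with
\begin{equation}\label{neg}
\limsup_{x\to\infty}S_g(x)<0 .
\end{equation}
For these, sufficient conditions are given in \cite{AMb,BMR,AILA,HN}. Hogg and Nguyen \cite{HN} ask which conditions, added to \eqref{neg}, are necessary or sufficient for solvability.

Our first result settles the problem for all locally conformally flat manifolds. The universal cover $X$ of such a manifold has a conformal local diffeomorphism $\Phi:X\to\Sp^n$, the developing map \cite{Kui}. A \emph{section} over an open set $\Omega\subset\Sp^n$ is a continuous map $\sigma:\Omega\to X$ with $\Phi\circ\sigma=\mathrm{id}$.

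Let $\cC$ be the Bessel capacity of the Sobolev space $W^{2,\frac{n+2}{4}}(\R^n)$. Given a compact set $E\subset\Sp^n$ and $\xi\in E$, take a stereographic chart in which $\xi=0$. As in \cite{Lab05}, $E$ is called \emph{thin} at $\xi$ if
\begin{equation}\label{thin}
\sum_{j\geq0}\beta_j^{\frac{2}{n-2}}<\infty,\qquad\text{where}\quad \beta_j:=\cC\big(2^j(E\cap\overline B(0,2^{-j}))\big).
\end{equation}
This does not depend on the chart.

\begin{defn}\label{defthin}
A \emph{thin boundary point} of $X$ consists of a section $\sigma:\Omega\to X$ and a point $\xi\in\partial\Omega$ such that $\Sp^n\setminus\Omega$ is thin at $\xi$ and $\sigma(y)$ leaves every compact subset of $X$ as $y\to\xi$.
\end{defn}

\begin{theorem}\label{thmA}
A connected non-compact locally conformally flat manifold of dimension $n\geq3$ is solvable if and only if its universal cover has no thin boundary point.
\end{theorem}

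The proof applies to any normal covering $X$ of $M$ which immerses conformally in $\Sp^n$, and for $X=M\subset\Sp^n$ the statement is Labutin's theorem. In general $\Phi$ may be surjective and have infinitely many sheets, so that there is no complement to which a Wiener test could be applied. The set $\Omega$ must then be constructed. Note also that, when $\Phi$ is not injective, the Liouville theorem of Schoen and Yau \cite{SY} (completed in \cite{LUY,CL}) excludes complete conformal metrics with $S\geq0$. In that case Theorem \ref{thmA} decides the Yamabe problem with no restriction on the sign.

In dimension three, thin boundary points can be excluded by topology. We obtain a uniformisation theorem which has no hypothesis on the behaviour of the metric at infinity.

\begin{corollary}\label{cor3}
Let $(M,g)$ be a connected non-compact locally conformally flat three-manifold with $\pi_2(M)=0$. Then $g$ is conformal either to a complete flat metric or to a complete metric of scalar curvature $-6$.
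\end{corollary}

For the topology of such manifolds when $g$ is complete and $S_g\geq 0$, see Deng \cite{Den}. The restrictions on $\pi_2$ and on the dimension are both needed:

\begin{exmp}
Let $M$ be the unit ball of $\R^3$ without its centre, or the unit ball of $\R^n$, $n\geq4$, without a closed radius. The latter is star-shaped, hence diffeomorphic to $\R^n$. In both cases the deleted set has zero capacity, so $M$ is not solvable. Since $\Sp^n\setminus M$ has interior points, there is no complete conformal metric with $S\geq0$ either \cite{SY}.
\end{exmp}

Theorem \ref{thmA} rests on the following analogue of the theorems of Picard and Koebe. If \eqref{Ya} has a positive solution on a manifold $X$, then it has a largest one, and we write $g_X$ for the corresponding metric; see Section \ref{defs}.

\begin{theorem}\label{thmB}
Let $X$ be connected and non-compact and let $\Phi:X\to\Sp^n$ be a conformal local diffeomorphism, $n\geq3$.
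\begin{enumerate}[(i)]
\item Equation \eqref{Ya} has no positive solution on $X$ if and only if $\Phi$ is injective and $\Sp^n\setminus\Phi(X)$ has zero capacity.
\item Otherwise, every $g_X$-ball of radius $\varepsilon_n$ lies in the image of a section $\sigma:\Omega\to X$ such that
\[
g_X\leq\Phi^*g_\Omega\leq C_n\,g_X\quad\text{on the ball.}
\]
The positive constants $\varepsilon_n$ and $C_n$ depend only on $n$.
\end{enumerate}
\end{theorem}

Applied to the universal cover of a compact manifold with $S_g\geq0$, part (i) gives the injectivity theorem of \cite{SY}. The point here is that neither completeness nor any curvature condition is assumed, and that (ii) makes the conclusion quantitative.

Our second result answers the question of Hogg and Nguyen. We say that $L_g$ \emph{has a negative eigenvalue} if its first Dirichlet eigenvalue is negative on some compact domain. This is a conformally invariant condition.

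\begin{theorem}\label{thmC}
Let $(M,g)$ be connected, complete and non-compact and satisfy \eqref{neg}.
\begin{enumerate}[(i)]
\item If $\Vol_g(M)=\infty$ or $L_g$ has a negative eigenvalue, then \eqref{Ya} has a solution with $\inf u>0$, and so $M$ is solvable.
\item Otherwise \eqref{Ya} has no positive solution, and $g$ is conformal to a complete scalar-flat metric.
\end{enumerate}
In particular, $g$ is always conformal to a complete metric of constant scalar curvature.
\end{theorem}

The sufficiency of a negative eigenvalue is due to Aviles and McOwen \cite{AMb}. The closest earlier result for infinite volume is that of Bianchini, Mari and Rigoli \cite{BMR}. They obtain existence when $M$ is non-parabolic, $L_g$ has a positive Green function and $S_g$ lies between two negative constants near infinity. Asymptotically locally hyperbolic manifolds have infinite volume, so the existence of a complete solution in \cite{HN} requires no decay of the metric. We do not address the asymptotics or the uniqueness studied there.

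The two results combine to cover manifolds which are locally conformally flat only near infinity. Recall that $M$ is \emph{conformally parabolic} if there are compactly supported Lipschitz functions $\zeta_j\geq0$ with $\zeta_j\to1$ locally uniformly and $\int_M|\nabla\zeta_j|^n\to0$.

\begin{corollary}\label{corD}
Let $M$ be connected and non-compact, and let $K\subset M$ be a non-empty compact smooth domain with $M\setminus K$ locally conformally flat. Then $M$ is solvable if and only if
\begin{enumerate}[(a)]
\item the universal covers of the components of $M\setminus K$ have no thin boundary points, and
\item $L_g$ has a negative eigenvalue or $M$ is not conformally parabolic.
\end{enumerate}
\end{corollary}

Let us outline the proofs. Most of the work goes into Theorem \ref{thmB}. Following an idea of \cite{SY}, we send a point of $X$ to infinity and detect further sheets of $\Phi$ by a positive mass argument. The complete metrics available to us have negative scalar curvature. We compensate for this by adding a potential to the Dirac operator in Witten's argument \cite{Wit}, a device used by Cecchini and Zeidler \cite{CZ}. Our potential is built from the Loewner--Nirenberg solution rather than from a distance function, and this gives an estimate with dimensional constants. The estimate says that, at any scale on which the maximal solution is small, $X$ has one sheet covering most of a Euclidean ball. A stopping time argument joins these sheets across all scales into a single section, and a super-solution compares the two maximal solutions. The capacitary estimate of Marcus and V\'eron \cite{MV} then yields Theorem \ref{thmA}. The proof of Theorem \ref{thmC} is short and uses only the quadratic form of $L_g$ and the maximum principle.

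Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{cor3} are proved in Section \ref{lcf}. Theorem \ref{thmC} and Corollary \ref{corD} are proved in Section \ref{vol}.

\section{The Yamabe problem for locally conformally flat manifolds}\label{lcf}

After collecting known facts in Section \ref{defs}, we prove the main estimate and Theorem \ref{thmB}(i) in Section \ref{mass}. Theorem \ref{thmB}(ii) occupies Sections \ref{lift} and \ref{glue}, and the applications follow in Sections \ref{finish} and \ref{three}.

\subsection{Notation and the maximal solution}\label{defs}

Put $s=\frac{n-2}{2}$ and $\kappa=\frac{n(n-2)}4$. For a flat metric, \eqref{Ya} reads $\Delta u=\kappa u^p$. The letter $C$ denotes constants depending only on $n$. By a \emph{sub-solution} we mean a non-negative, locally Lipschitz, weak sub-solution of \eqref{Ya}.

On each smooth domain $D\Subset M$ there is a positive solution $u_D$ with $u_D\dist(\cdot,\partial D)^s\to1$ at $\partial D$ \cite{LN,AMa,ACF}. Every bounded sub-solution $w$ on $D$ satisfies $w\leq u_D$. Indeed, $w/u_D$ tends to $0$ at $\partial D$, and it is subharmonic for the metric $u_D^{4/(n-2)}g$ wherever it exceeds $1$. Hence $u_D$ decreases, as $D$ exhausts $M$, to a smooth solution $U_M$, which is either positive or identically zero. We set $g_M=U_M^{4/(n-2)}g$. This depends only on the conformal class. On a disconnected manifold we define $U_M$ on each component. We will use the following standard properties.

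\begin{enumerate}[(M1)]
\item Every sub-solution on $M$ is at most $U_M$. Thus $M$ is solvable if and only if $g_M$ is a complete metric.
\item If $\pi:M'\to M$ is a conformal local diffeomorphism, then $\pi^*g_M\leq g_{M'}$. Equality holds for a normal covering, since $g_{M'}$ is invariant under deck transformations.
\item Deleting a closed discrete set from a locally conformally flat manifold does not change $U_M$, since isolated singularities of $\Delta u=\kappa u^p$ are removable \cite{LN,BV}.
\item For open $\Omega\subsetneq\R^n$, comparison with the Poincar\'e metric of a ball gives $U_\Omega(y)\leq(2/\dist(y,\partial\Omega))^s$.
\end{enumerate}

The capacity $\cC$ is monotone and subadditive, and $\cC(tA)$ is comparable to $t^s\cC(A)$ for $A\subset\overline B(0,2)$ and $0<t\leq1$; see \cite{AH}. We quote the following estimate, which builds on \cite{Lab03}.

\begin{theorem}[Marcus and V\'eron \cite{MV}]\label{MV}
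For compact $E\subset\R^n$ and $y\notin E$,
\[
C^{-1}\mathcal W_E(y)\leq U_{\R^n\setminus E}(y)\leq C\,\mathcal W_E(y),\qquad
\mathcal W_E(y):=\sum_{j\in\Z}2^{js}\,\cC\big(2^j(E\cap\overline B(y,2^{-j}))\big).
\]
\end{theorem}

By subadditivity and scaling, using dyadic annuli instead of balls in $\mathcal W_E$ changes only the constants.

From now until the end of Section \ref{glue}, $X$ and $\Phi$ are as in Theorem \ref{thmB}. Given a base point $o\in X$, identify $\Sp^n$ conformally with $\R^n\cup\{\infty\}$ so that $\Phi(o)=\infty$. We give the connected manifold
\[
Y:=X\setminus\Phi^{-1}(\infty)
\]
the flat metric pulled back by $\Phi$, and write $U=U_Y$. By (M3), $g_Y=g_X$ on $Y$. A punctured neighbourhood $\cE$ of $o$ is mapped isometrically onto a set $\{|y|>R_0\}$. Since the maximal solution of $X$ is smooth at $o$,
\begin{equation}\label{defa}
U=(a+o(1))|y|^{2-n}\quad\text{in }\cE\text{ as }|y|\to\infty,
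\end{equation}
where $a\geq0$, and $a=0$ only if $U\equiv0$.

\subsection{An energy estimate from the positive mass argument}\label{mass}

\begin{prop}\label{key}
There is a constant $C_0=C_0(n)$ with the following property. For all $b>a$ and $\lambda\geq C_0b$ there are a locally Lipschitz function $F:\R^n\to[0,1]$ with $1-F=O(|y|^{2-n})$, and a section $\sigma:\{F>0\}\to Y$ with $\sigma(y)\in\cE$ for large $|y|$, such that
\[
U\circ\sigma\leq\frac1\lambda\qquad\text{and}\qquad\int_{\R^n}|\nabla F|^2\leq C_0\lambda b .
\]
\end{prop}

\begin{proof}
\underline{Step 1:} We construct $F$ and $\sigma$.

By (M3) there is a smooth connected domain $D\Subset Y\cup\{o\}$ containing $o$ for which $u:=u_D$, taken with respect to the flat metric on $D':=D\setminus\{o\}$, is asymptotic to $a_D|y|^{2-n}$ with $a_D<b$. For $\lambda>0$ set
\[
V:=\frac{16\kappa\lambda u^p}{1+(\lambda u)^p}.
\]
This function is smooth, bounded, and $O(|y|^{-n-2})$ in $\cE$. Let $v$ solve
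\[
\Delta v=Vv\ \text{ in }D',\qquad v=0\ \text{ on }\partial D,\qquad v\to1\ \text{ at }o.
\]
After a conformal change to a metric which is smooth at $o$, this $v$ becomes the Dirichlet Green function of a coercive operator on $D$. We have $0<v\leq1$ and $v=1+O(|y|^{2-n})$, with the corresponding decay of two derivatives. Define
\[
\alpha:=-\lim_{R\to\infty}\int_{|y|=R}\partial_ru,\qquad
m:=\lim_{R\to\infty}\int_{|y|=R}\partial_rv,\qquad N:=m+\lambda\alpha .
\]
Then $0<\alpha\leq Cb$. Moreover $m=\int_{D'}(|\nabla v|^2+Vv^2)$, and $v$ minimises this integral among functions with the same boundary behaviour. Since $|\partial\log V/\partial\log\lambda|\leq p$, it follows that $N$ is continuous in $\lambda$. A fixed competitor, supported in $\cE\cap D$ and equal to $1$ near $o$, shows that $N=O(\lambda)$ as $\lambda\to\infty$.

Extended by zero, $v$ is subharmonic on $Y$. The locally finite sum $\sum_{\Phi(x)=y}v(x)$ is therefore a subharmonic function of $y\in\R^n$. It tends to $1$ at infinity, so it is at most $1$. Hence $\Phi$ is injective on $\{v>\frac12\}$. Put
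\[
f:=v-\lambda u,\qquad F(y):=\sum_{x\in D',\ \Phi(x)=y}(2f(x)-1)_+,
\]
and let $\sigma$ be the inverse of $\Phi$ restricted to $\{f>\frac12\}$. On this set $U\leq u<1/\lambda$. It remains to bound the energy of $F$.

\medskip\noindent\underline{Step 2:} We prove some integral inequalities in the flat metric.

Let $P=1-f$, $O=\{f>\frac18\}$ and $O_1=\{f>\frac14\}$. The set $O$ contains a punctured neighbourhood of $o$ and stays away from $\partial D$. On $O$ we have $\lambda u<1$ and $v>\frac18$, so that $\Delta f=Vv-\kappa\lambda u^p\geq0$. Thus $P$ is superharmonic on $O$, and $\lambda u\leq P<\frac78$ there. Testing $-\Delta P\geq0$ with $(t-P)_+$ gives
\begin{equation}\label{level}
\int_{\{P<t\}}|\nabla P|^2\leq tN\qquad\text{for }0<t\leq\tfrac78 .
\end{equation}
In particular $\int|\nabla F|^2\leq4N$.

Let $\zeta$ be any locally Lipschitz function on $D'$ which vanishes near $o$. Testing with $\zeta^2(\frac1P-\frac87)_+$ gives
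\[
\int_O\zeta^2\frac{|\nabla P|^2}{P^2}\leq2\int_O|\zeta||\nabla\zeta|\frac{|\nabla P|}{P},
\qquad\text{and so}\qquad\int_O\zeta^2|\nabla P|^2\leq4\int_O|\nabla\zeta|^2 .
\]
Next, the Euclidean Sobolev inequality holds for compactly supported Lipschitz functions $w$ on $Y$ (cf.\ \cite{SY}). Indeed, the function $\bar w(y)=(\sum_{\Phi(x)=y}|w(x)|^{p+1})^{1/(p+1)}$ on $\R^n$ has the same $L^{p+1}$ norm as $w$, and $|\nabla\bar w|^2\leq\sum|\nabla w|^2$ because $p+1\geq2$. Taking $w=(f-\frac18)_+\zeta$, we arrive at
\begin{equation}\label{sob}
\|\zeta\|^2_{L^{p+1}(O_1)}+\int_O\zeta^2|\nabla P|^2\leq C\int_O|\nabla\zeta|^2 .
\end{equation}
Apply this to $\zeta=(\min(P,t)-t')_+$ and let $t'\to0$. By \eqref{level}, the set $O_1\cap\{P>t\}$ has volume at most $C(N/t)^{n/(n-2)}$. As $p>\frac n{n-2}$ and $P<1$ on $O_1$, integration in $t$ yields
\begin{equation}\label{Pp}
\int_{O_1}P^p\leq CN^{\frac n{n-2}},\qquad\|P^p\|_{L^{n/2}(O_1)}\leq CN^{\frac2{n-2}}.
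\end{equation}

\medskip\noindent\underline{Step 3:} We show that there is $\varepsilon_0=\varepsilon_0(n)\in(0,1)$ such that
\begin{equation}\label{boot}
N\leq\varepsilon_0^{\,n-2}\lambda^2\quad\Longrightarrow\quad N\leq3\lambda\alpha .
\end{equation}

Put $\tau=\lambda^{-2/(n-2)}$ and $\varepsilon=\tau N^{1/(n-2)}$, so that the hypothesis reads $\varepsilon\leq\varepsilon_0$. Let $\varphi=v+\lambda u$, and let $\hat g$ be $\varphi^{4/(n-2)}$ times the flat metric. This metric is complete on $D'$ and asymptotically flat at $o$. On $O$ we have $\frac18\leq\varphi\leq2$. Since $\Delta\varphi\leq17\kappa\lambda u^p$,
\[
S_{\hat g}\geq-17n(n-1)\,\tau^2\Big(\frac{\lambda u}{\varphi}\Big)^p\geq-17n(n-1)\,\tau^2 .
\]
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and set
\[
h:=3n\tau\chi(f),\qquad Q:=\tfrac14S_{\hat g}+h^2-|\nabla h|_{\hat g}.
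\]
Outside $O_1$ we have $Q\geq\tau^2$. On $O_1$, the negative part of $Q$ satisfies
\[
Q_-\leq C\tau^2P^p+C\tau|\nabla P|\,1_{\{P\geq1/2\}}\leq C\big(\varepsilon|\nabla P|^2+\varepsilon^{-1}\tau^2P^p\big).
\]
By \eqref{level}, \eqref{sob}, \eqref{Pp} and H\"older's inequality, for $\nu\in\{0,1\}$ and $\zeta$ as in Step 2,
\begin{equation}\label{absorb}
\int_{O_1}Q_-(\nu+\zeta)^2\leq C\varepsilon\Big(\nu N+\int_O|\nabla\zeta|^2\Big).
\end{equation}
This holds equally for $\hat g$, which we use in the rest of this step.

The coordinate frame of $\R^n$ parallelises $D'$, so $D'$ is spin. Let $\cD$ be the formally self-adjoint Dirac operator of $\hat g$. Let $\psi_0$ be a smooth spinor which vanishes near $\partial D$ and, near $o$, is a constant unit spinor in the normalised coordinate frame. For $\psi=\nu\psi_0+\psi_1$ with $\psi_1$ compactly supported in $D'$, Witten's identity \cite{Wit,Bar} states that
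\[
\int_{D'}\Big(|\nabla\psi|^2+\tfrac14S_{\hat g}|\psi|^2-|\cD\psi|^2\Big)
=\frac\nu4\lim_{R\to\infty}\int_{|y|=R}(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})\frac{y^i}{R}
=\nu\,\frac{n-1}{n-2}\,(\lambda\alpha-m).
\]
The spinor $h\psi$ has compact support, so integration by parts gives
\[
2\,\mathrm{Re}\int\langle\cD\psi,\mathrm{i}h\psi\rangle=\int\langle\psi,\mathrm{i}\nabla h\cdot\psi\rangle .
\]
Consequently
\[
\int_{D'}|(\cD\pm\mathrm ih)\psi|^2\geq\int_{D'}\big(|\nabla\psi|^2+Q|\psi|^2\big)+\nu\,\frac{n-1}{n-2}\,(m-\lambda\alpha).
\]
We use \eqref{absorb} with $\zeta=|\psi|-\nu$, for which $|\nabla\zeta|\leq|\nabla\psi|$. If $\varepsilon_0$ is small, we obtain
\begin{equation}\label{coerc}
\int_{D'}|(\cD\pm\mathrm ih)\psi|^2\geq\frac12\int_{D'}|\nabla\psi|^2+\tau^2\!\int_{D'\setminus O_1}\!|\psi|^2+\nu\Big(\frac{n-1}{n-2}(m-\lambda\alpha)-C\varepsilon N\Big).
\end{equation}

The image of the compactly supported spinors under $\cD+\mathrm ih$ is dense in $L^2$. To see this, let $\psi'\in L^2$ be orthogonal to the image. Then $\psi'$ is smooth and $(\cD-\mathrm ih)\psi'=0$. By completeness there are compactly supported cut-off functions $\zeta_j\to1$ with $\sup|\nabla\zeta_j|\to0$. Applying \eqref{coerc} with $\nu=0$ to $\zeta_j\psi'$, we find that $\psi'$ is parallel and vanishes near $\partial D$. Hence $\psi'=0$.

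Since $(\cD+\mathrm ih)\psi_0\in L^2$, the left side of \eqref{coerc} with $\nu=1$ and the upper sign can be made arbitrarily small. Therefore $m-\lambda\alpha\leq C\varepsilon(m+\lambda\alpha)$. If $C\varepsilon_0\leq\frac13$, then $m\leq2\lambda\alpha$, which proves \eqref{boot}.

\medskip\noindent\underline{Step 4:} We conclude by continuity in $\lambda$.

On the interval $\lambda>3\alpha\varepsilon_0^{2-n}$ we have $3\lambda\alpha<\varepsilon_0^{n-2}\lambda^2$. By \eqref{boot}, the subset on which $N\leq3\lambda\alpha$ is thus both open and closed. It contains all large $\lambda$, because $N=O(\lambda)$. So it is the whole interval, and there $\int|\nabla F|^2\leq12\lambda\alpha\leq C\lambda b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
When $\Phi$ is injective, Theorem \ref{MV} shows that $U\equiv0$ exactly when $\Sp^n\setminus\Phi(X)$ has zero capacity. It remains to prove that $U\equiv0$ implies injectivity.

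Apply Proposition \ref{key} with $\lambda=1$ and $b\to0$. Let $\tilde F_b$ equal $F\circ\Phi$ on the image of $\sigma$ and zero elsewhere on $Y$; this is the function $(2f-1)_+$ above. Each $\tilde F_b$ tends to $1$ at $o$, and $\int_Y|\nabla\tilde F_b|^2\to0$. Integration along rays gives $\tilde F_b\to1$ in $L^2_{\mathrm{loc}}(\cE)$. By the Poincar\'e inequality and connectedness, the same holds on $Y$. If $\Phi$ were not injective, two disjoint balls in $Y$ would have the same image. Over each point of that image, $\tilde F_b$ vanishes at one of the two preimages at least. This is a contradiction.
\end{proof}

\subsection{Lifting of segments}\label{lift}

Assume from now on that $U>0$, and put $\rho:=U^{-1/s}$, so that $g_X=\rho^{-2}\Phi^*|dy|^2$ on $Y$. For $x\in Y$ and $y\in\R^n$, let $e_x(y)$ be the endpoint of the lift starting at $x$ of the segment from $\Phi(x)$ to $y$, if this lift exists. Then $e_x$ is a section over an open star-shaped set. When we write $e_x=e_{x'}$ at a point, we mean that both sides are defined and equal.

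\begin{lemma}\label{sheet}
For every $\eta\in(0,1)$ there is $\theta=\theta(\eta,n)>0$ with the following property. Let $x\in Y$, and let $B\ni\Phi(x)$ be a ball of radius $r\leq\theta\rho(x)$. Then, for all $y\in B$ outside a set of measure at most $\eta|B|$, the point $x'=e_x(y)$ is defined, $\rho(x')\geq r/\eta$, and $e_{x'}=e_x$ on $B$ outside a set of measure at most $\eta|B|$.
\end{lemma}

\begin{proof}
After a similarity, $\Phi(x)=0$ and $r=\frac12$. Then $B$ lies in the unit ball $B_1$, and $U(x)<b:=(4\theta)^s$. We apply Proposition \ref{key} with base point $x$, in the chart $y/|y|^2$. In that chart the constant in \eqref{defa} equals $U(x)$. For small $\theta$ we may take $\lambda=b^{-1/2}$. Returning to the variable $y$, we obtain $F$ and $\sigma$ with $F(0)=1$, $\sigma(0)=x$ and
\begin{equation}\label{inv}
U(\sigma(y))\leq b^{1/2}|y|^{2-n},\qquad\int_{\R^n}|\nabla F|^2|y|^{4-2n}\,dy\leq C_0b^{1/2}.
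\end{equation}
If $F\leq\frac12$ somewhere on the radius of $B_1$ in the direction $\vartheta$, then, as $n\geq3$,
\[
\frac14\leq\Big(\int_0^1|\nabla F(t\vartheta)|\,dt\Big)^2\leq\int_0^1|\nabla F(t\vartheta)|^2t^{3-n}\,dt .
\]
By \eqref{inv}, these directions form a set of measure at most $Cb^{1/2}$. Moreover,
\[
\int_{B_1}\int_{B_1}\int_0^1|\nabla F(y+t(z-y))|\,dt\,dy\,dz\leq C\int_{B_1}|\nabla F|\leq Cb^{1/4}.
\]
Hence, for all $(y,z)\in B_1\times B_1$ outside a set of measure $Cb^{1/4}$, the three segments joining $0$, $y$ and $z$ lie in $\{F>0\}$. For such a pair,
\[
e_x(y)=\sigma(y)\qquad\text{and}\qquad e_{\sigma(y)}(z)=\sigma(z)=e_x(z).
\]
For small $\theta$, the lemma now follows from Fubini's theorem, Chebyshev's inequality and the first inequality in \eqref{inv}.
\end{proof}

\subsection{Comparison with a domain in the sphere}\label{glue}

We now prove Theorem \ref{thmB}(ii) for the ball centred at $o$.

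\subsubsection{Continuation across scales}

Fix $\eta=\frac1{20}100^{-n}$ and $\Lambda=50/\theta(\eta,n)$. For $x,x'\in Y$ and $r>0$, write $x\sim_rx'$ if
\[
\rho(x),\rho(x')>\Lambda r,\qquad|\Phi(x)-\Phi(x')|<20r,
\]
and $e_x=e_{x'}$ on more than half of $B(\Phi(x),r)$, in measure. By Lemma \ref{sheet}, $x\sim_rx$ whenever $\rho(x)>\Lambda r$.

\begin{lemma}\label{rel}
\begin{enumerate}[(a)]
\item The relation $\sim_r$ is symmetric. If $x\sim_rx'\sim_rx''$ and $|\Phi(x)-\Phi(x'')|<20r$, then $x\sim_rx''$.
\item If $\rho(x),\rho(x')>\Lambda r$ and $|\Phi(x)-\Phi(x')|<10r$, then $x\sim_rx'$ if and only if $x\sim_{r/2}x'$.
\item For all sufficiently large $r$, any $x,x'\in\cE$ with $|\Phi(x)|,|\Phi(x')|\geq r/2$ and $|\Phi(x)-\Phi(x')|<20r$ satisfy $x\sim_rx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x\sim_rx'$, and apply Lemma \ref{sheet} to both points with $B=B(\Phi(x),50r)$. Note that $2\eta|B|=\frac1{10}|B(0,r/2)|$. So there is a point $y$, exceptional for neither $x$ nor $x'$, with $e_x(y)=e_{x'}(y)$. Comparing $e_x$ and $e_{x'}$ with $e_{e_x(y)}$, we find that
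\[
e_x=e_{x'}\ \text{ on }B(\Phi(x),50r)\text{ outside a set of measure at most }\tfrac1{10}|B(0,r/2)| .
\]
This, used at the scales $r$ and $r/2$, gives (a) and (b).

In (c), the bound on $\rho$ holds because $\rho$ grows like $|y|^2$ in $\cE$. The maps $e_x$ and $e_{x'}$ take values in $\cE$, and hence agree, away from the two cones spanned by $\overline B(0,R_0)$ with vertices $\Phi(x)$ and $\Phi(x')$. These cones have aperture $O(R_0/r)$.
\end{proof}

Let $r_i=2^{-i}$ for $i\in\Z$. For sufficiently negative $i$, let $o_i\in\cE$ be the point over $(r_i/2,0,\dots,0)$. A \emph{chain at $z\in\R^n$ of depth $j\in\Z\cup\{\infty\}$} is a sequence $(x_i)_{i\leq j}$ in $Y$ such that $x_i=o_i$ for all sufficiently negative $i$ and, for every $i$,
\[
|\Phi(x_i)-z|<r_i\qquad\text{and}\qquad x_{i-1}\sim_{r_i}x_i .
\]
In particular $\rho(x_i)>\Lambda r_i$. By Lemma \ref{rel}(c), there are chains of sufficiently negative depth at every $z$.

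We call $(z,j)\in\R^n\times\Z$ \emph{terminal} if some chain at $z$ of depth $j$ cannot be prolonged to depth $j+1$. We let $Z$ be the set of those $x\in Y$ for which there is a chain at $\Phi(x)$ of infinite depth with $x_i=x$ for all large $i$.

\begin{lemma}\label{chain}
There is a constant $\Lambda'=\Lambda'(n)$ such that the following hold.
\begin{enumerate}[(a)]
\item $Z$ is open and contains a punctured neighbourhood of $o$, and $\Phi$ is injective on $Z$.
\item If $x$ lies on the boundary of $Z$ in $Y$, then $(\Phi(x),j)$ is terminal for some $j$.
\item If $(z,j)$ is terminal, $x\in Z$ and $|\Phi(x)-z|\leq10r_j$, then $\rho(x)\leq\Lambda'r_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations.

(1) \emph{If $(x_i)$ and $(x_i')$ are chains of depth at least $j$ at $z$ and $z'$, and $|z-z'|\leq10r_j$, then $x_j\sim_{r_j}x_j'$.} We show by induction that $x_i\sim_{r_i}x_i'$ for $i\leq j$. This holds for very negative $i$. The images of $x_{i-1},x_i,x_{i-1}',x_i'$ are at mutual distances less than $14r_i$. If $x_{i-1}\sim_{r_{i-1}}x_{i-1}'$, then Lemma \ref{rel}(b) gives $x_i\sim_{r_i}x_{i-1}\sim_{r_i}x_{i-1}'\sim_{r_i}x_i'$, and Lemma \ref{rel}(a) completes the step.

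(2) \emph{If $x\in Z$ and $\rho(x)>\Lambda r_j$, then there is a chain at $\Phi(x)$ with $x_i=x$ for all $i\geq j$.} Take a chain with $x_i=x$ for $i\geq k$, where $k>j$. Then $x_{k-1}\sim_{r_k}x$. By Lemma \ref{rel}, $x_{k-1}\sim_{r_{k-1}}x$, and so $x_{k-2}\sim_{r_{k-1}}x$. We may therefore replace $x_{k-1}$ by $x$ and repeat.

For any $x\in Y$ and all large $j$, some neighbourhood of $x$ on which $\rho>\Lambda r_j$ is mapped isometrically onto $B(\Phi(x),4r_j)$. For such $j$,
\begin{equation}\label{near}
x\sim_{r_j}x'\quad\text{and}\quad x\sim_{r_{j+1}}x'\qquad\text{for all $x'$ close to $x$.}
\end{equation}

(a) Let $x\in Z$, and choose $j$ as in \eqref{near} with $x_j=x$. For $x'$ close to $x$, the sequence $(x_i)_{i\leq j}$ is also a chain at $\Phi(x')$, and it can be continued by $x',x',\dots$. So $Z$ is open.

If $x\in\cE$ is close to $o$, choose $k$ with $2|\Phi(x)|<r_k\leq4|\Phi(x)|$. By Lemma \ref{rel}(c), the sequence $\dots,o_{k-1},o_k,x,x,\dots$ is a chain at $\Phi(x)$, so $x\in Z$.

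If $x,x'\in Z$ have the same image, then $x\sim_{r_j}x'$ for all large $j$ by (1). The local inverses of $\Phi$ at $x$ and $x'$ then agree at points arbitrarily close to $\Phi(x)$, and so $x=x'$.

(b) If not, there is a chain $(x_i)$ at $\Phi(x)$ of infinite depth. Choose $j$ as in \eqref{near}, and $x'\in Z$ close to $x$. By (1) and (2), $x_j\sim_{r_j}x'$. Hence $x_j\sim_{r_j}x$, and then $x_j\sim_{r_{j+1}}x$. So $(x_i)_{i\leq j}$ can be continued by $x,x,\dots$, and $x\in Z$. This contradicts the openness of $Z$.

(c) Put $\eta'=\min(\eta,1/\Lambda)$ and $\Lambda'=\max(\Lambda,20/\theta(\eta',n))$. Suppose that $\rho(x)>\Lambda'r_j$, and let $(x_i)_{i\leq j}$ be any chain at $z$. By (1) and (2), $x_j\sim_{r_j}x$. Apply Lemma \ref{sheet} with $\eta'$ to the ball $B(\Phi(x),20r_j)$. The exceptional set cannot cover $B(z,r_{j+1})$, so we find a point $x'$ with $|\Phi(x')-z|<r_{j+1}$ and $x\sim_{r_j}x'$. By Lemma \ref{rel}, $x_j\sim_{r_{j+1}}x'$. Thus every chain at $z$ of depth $j$ can be prolonged, a contradiction.
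\end{proof}

\subsubsection{A super-solution}

The next proposition is Theorem \ref{thmB}(ii), with one further property which we need below.

\begin{prop}\label{koebe}
There are open sets $\Omega\subset\Omega'\subset\Sp^n$ and a section $\sigma:\Omega'\to X$ such that the closure of $\sigma(\Omega)$ in $X$ lies in $\sigma(\Omega')$, the $g_X$-ball of radius $\varepsilon_n:=5/\Lambda'$ about $o$ lies in $\sigma(\Omega)$, and $g_X\leq\Phi^*g_\Omega\leq C_ng_X$ on this ball.
\end{prop}

\begin{proof}
We construct $\Omega$ and $\Omega'$ in $\R^n$, as neighbourhoods of infinity. Adding the point $\infty$, with $\sigma(\infty)=o$, does not change $g_\Omega$, by (M3).

\medskip\noindent\underline{Step 1:} We define the domains.

Let $\Omega'=\Phi(Z)$ and $\sigma=(\Phi|_Z)^{-1}$. We regard $U$ and $\rho$ as functions on $\Omega'$ through $\sigma$. If $(z,j)$ is terminal, then $\overline B(z,10r_j)$ contains a point $y$ with $|y|=|z|+10r_j$. When $|y|$ is large, Lemma \ref{chain} gives $y\in\Omega'$ and $\rho(y)\leq\Lambda'|y|$, whereas $\rho$ grows like $|y|^2$. Hence $|z|+10r_j$ is bounded over all terminal pairs.

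For each $j$, choose a maximal $r_j$-separated subset of $\{z:(z,j)\text{ is terminal}\}$. It is finite. Enumerate the chosen points, over all $j$, as $z_k$, and let $\ell_k$ be the corresponding value of $r_j$. By Lemma \ref{chain}(c),
\begin{equation}\label{stop}
\rho(y)\leq\Lambda'\ell_k\qquad\text{for }y\in\Omega'\cap\overline B(z_k,10\ell_k).
\end{equation}
In particular, these balls form a locally finite family in $\Omega'$. Thus
\[
\Omega:=\Omega'\setminus\bigcup_k\overline B(z_k,2\ell_k)
\]
is open and has compact complement in $\R^n$. By Lemma \ref{chain}(b), the boundary of $Z$ in $Y$ is mapped into $\bigcup_k\overline B(z_k,\ell_k)$. Hence the closure of $\sigma(\Omega)$ in $Y$ lies in $Z$. The only limit point of $\sigma(\Omega)$ over $\infty$ is $o$. This proves the first assertion.

\medskip\noindent\underline{Step 2:} We bound $U_\Omega$ from above.

Fix a smooth function $\omega\geq0$ on $(2,\infty)$ with $\omega(t)=\big(12/(t^2-4)\big)^s$ for $t\leq3$ and $\omega(t)=0$ for $t\geq4$. Set
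\[
w_k(y)=\ell_k^{-s}\,\omega\big(|y-z_k|/\ell_k\big).
\]
For $2\ell_k<|y-z_k|\leq3\ell_k$, the function $w_k$ is $3^s$ times the conformal factor of the hyperbolic metric on the exterior of $B(z_k,2\ell_k)$, so it is a super-solution there. Since $s+2=sp$,
\[
\Delta w_k\leq\kappa w_k^p+C\ell_k^{-sp}\,1_{B(z_k,4\ell_k)}\quad\text{in }\Omega .
\]
A given point lies in at most $C$ of the balls $B(z_k,4\ell_k)$ of each dyadic size. By \eqref{stop}, the sum of the error terms is therefore at most $C\rho^{-sp}=CU^p$. So, for a large constant $A=A(n)$, the function $W=AU+\sum_kw_k$ satisfies
\[
\Delta W\leq(\kappa A+C)U^p+\kappa\sum_kw_k^p\leq\kappa W^p\quad\text{in }\Omega .
\]
It follows that $H=(U_\Omega-W)_+$ is a sub-solution on $\Omega$.

Let $y\in\Omega$ be close to a point of $\partial\Omega\cap\Omega'$. By local finiteness, $\dist(y,\partial\Omega)=|y-z_k|-2\ell_k<\ell_k$ for some $k$. Then (M4) gives $U_\Omega(y)<w_k(y)$, so that $H(y)=0$. By Step 1, the function $H\circ\Phi$ on $\sigma(\Omega)$ thus vanishes near the boundary of $\sigma(\Omega)$ in $Y$. Its extension by zero is a sub-solution on $Y$, and (M1) yields $H\leq U$. We conclude that
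\begin{equation}\label{comp}
U\leq U_\Omega\leq(A+1)U+\sum_kw_k\quad\text{in }\Omega,
\end{equation}
where the first inequality is (M2).

\medskip\noindent\underline{Step 3:} We show that short curves avoid the supports of the $w_k$.

Let $\gamma:[0,1]\to X$ have $g_X$-length less than $5/\Lambda'$, with $\gamma(0)=o$ and $\gamma((0,1])\subset Y$. For small $t>0$, the point $\gamma(t)$ lies in $Z$ and its image lies outside all the balls $B(z_k,10\ell_k)$. By \eqref{stop}, a curve in $Z$ whose image crosses a shell $\{5\ell_k\leq|y-z_k|\leq10\ell_k\}$ has length at least $5/\Lambda'$. So $\Phi\circ\gamma$ avoids all the balls $B(z_k,5\ell_k)$ for as long as $\gamma$ stays in $Z$. By Step 1, $\gamma$ can then never reach the boundary of $Z$. Hence $\gamma((0,1])\subset\sigma(\Omega)$, and every $w_k$ vanishes along $\Phi\circ\gamma$.

As $\Phi^{-1}(\infty)$ is discrete, each point of $Y$ in the ball is the endpoint of such a curve. By Step 1, the ball then contains no point over $\infty$ other than $o$. The proposition follows from \eqref{comp}.
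\end{proof}

\subsection{Thinness and the proof of Theorem \ref{thmA}}\label{finish}

We need Labutin's criterion \cite{Lab05} in a pointwise form. It follows quickly from Theorem \ref{MV} and Proposition \ref{key}, so we include a proof.

\begin{lemma}\label{lab}
Let $E\subset\R^n$ be compact and non-empty, and let $\Omega=\Sp^n\setminus E$.
\begin{enumerate}[(a)]
\item If $U_\Omega\not\equiv0$, then every curve $\gamma:[0,1)\to\Omega$ of finite $g_\Omega$-length has a limit in $\Sp^n$. If the limit lies in $E$, then $E$ is thin there.
\item If $E$ is thin at $\xi$, then $\Omega$ contains a half-open segment tending to $\xi$ which has finite $g_\Omega$-length.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem \ref{MV}, $\cC(E)>0$ and $U_\Omega\geq c(1+|y|)^{2-n}$ for some $c>0$. So $\gamma$ has finite spherical length, and it converges. Suppose that the limit is $0\in E$. On the shell $\{2^{-j-1}\leq|y|\leq2^{-j}\}$, Theorem \ref{MV} gives $U_\Omega\geq C^{-1}2^{js}\beta_j$. Crossing this shell takes length at least $C^{-1}\beta_j^{1/s}$, and \eqref{thin} follows.

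(b) Let $\xi=0$. For $j\geq0$, let $E_j=E\cap\overline B(0,2^{-j})$, $U_j=U_{\R^n\setminus E_j}$ and $A_j=\{2^{-j-2}\leq|y|\leq2^{-j-1}\}$. Splitting the sum in Theorem \ref{MV} gives
\[
U_\Omega\leq CU_j+C\sum_{k<j}2^{ks}\beta_k\quad\text{on }A_j\cap\Omega .
\]
Here $\beta_k$ is defined by \eqref{thin} for all $k\in\Z$, and it is bounded. The second term contributes to the length of any radial segment in $B(0,\frac12)$ at most
\[
C\sum_{j\geq0}\Big(\sum_{k<j}2^{(k-j)s}\beta_k\Big)^{1/s}\leq C\sum_{j\geq0}\sum_{k<j}2^{(k-j)/2}\beta_k^{1/s}<\infty .
\]

For the first term, fix $j$ and dilate by $2^j$. Then $A_j$ becomes $A_0$, and $E_j$ becomes a subset of $\overline B(0,1)$ of capacity $\beta_j$. By Theorem \ref{MV}, the constant in \eqref{defa} for $U_j$ is less than $b_j:=C(\beta_j+2^{-j})$. Apply Proposition \ref{key} to the component of $\Sp^n\setminus E_j$ containing $\infty$. This gives functions $F_\lambda$ for $\lambda\geq\lambda_0:=C_0b_j$. The set $G=\{F_{\lambda_0}>0\}$ misses $E_j$, and $U_j\leq1/\lambda_0$ on it.

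If the ray in the direction $\vartheta$ meets $A_0\setminus G$, then
\[
1\leq C\int_{1/4}^\infty|\nabla F_{\lambda_0}(t\vartheta)|^2t^{n-1}\,dt .
\]
These \emph{bad} directions therefore have measure at most $Cb_j^2$. For $t\leq1/\lambda_0$, the Sobolev inequality for $1-F_{1/t}$ gives $|G\cap\{U_j>t\}|\leq C(b_j/t)^{n/(n-2)}$. For larger $t$ this set is empty. As $\frac1s<\frac n{n-2}$, we obtain
\[
\int_{A_0\cap G}U_j^{1/s}\leq Cb_j^{1/s}.
\]

By thinness $\sum b_j^{1/s}<\infty$, and so $\sum b_j^2<\infty$ because $\frac1s\leq2$. For large $j_0$, the directions which are not bad for any $j\geq j_0$ form a set of positive measure. The radial segments of length $2^{-j_0-1}$ in these directions lie in $\Omega$, and the integral of their $g_\Omega$-lengths is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (M1) and (M2), $M$ is solvable if and only if $g_X$ is a complete metric.

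Suppose that $X$ has a thin boundary point $(\sigma,\xi)$. Choose a chart with $\infty\in\Omega$, and take the segment given by Lemma \ref{lab}(b). Its image under $\sigma$ is a divergent curve, and it has finite $g_X$-length by (M2). So $M$ is not solvable.

Conversely, suppose that $M$ is not solvable. If $U_X\equiv0$, then by Theorem \ref{thmB}(i) the section $\Phi^{-1}$ and any point of $\partial\Phi(X)$ form a thin boundary point.

Otherwise $g_X$ is an incomplete metric, and there is a divergent curve $\gamma:[0,1)\to X$ of length less than $\varepsilon_n$. Apply Proposition \ref{koebe} with $o=\gamma(0)$. Then $\Phi\circ\gamma$ lies in $\Omega$ and has finite $g_\Omega$-length. By Lemma \ref{lab}(a) it has a limit $\xi$. Since $\gamma=\sigma\circ\Phi\circ\gamma$ diverges, $\xi\notin\Omega'$. Hence $\xi\in\partial\Omega$, and $\Sp^n\setminus\Omega$ is thin at $\xi$. Finally, suppose that $y_k\in\Omega$, $y_k\to\xi$ and $\sigma(y_k)\to x\in X$. Then $x\in\sigma(\Omega')$, and so $\xi=\Phi(x)\in\Omega'$, a contradiction. Thus $\sigma|_\Omega$ and $\xi$ form a thin boundary point.
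\end{proof}

\subsection{Three-dimensional manifolds}\label{three}

\begin{proof}[Proof of Corollary \ref{cor3}]
Suppose that $M$ is not solvable. By Theorem \ref{thmA} there is a thin boundary point $(\sigma,\xi)$. Choose a chart with $\xi=0$ and $\infty\in\Omega$, and let $I\subset\Omega$ be the segment given by Lemma \ref{lab}(b).

For $n=3$, the one-dimensional Hausdorff content of a compact set $A\subset\overline B(0,1)$ is at most $C\,\cC(A)^2$; see \cite[Section 5.1]{AH}. Since $\beta_j\to0$, the radii $r\leq2^{-j}$ for which $\partial B(0,r)\not\subset\Omega$ have measure $o(2^{-j})$. Hence $\Omega$ contains spheres $\Sigma_k=\partial B(0,t_k)$ with $t_k\to0$, each of which meets $I$.

As $H_2(X;\Z)=\pi_2(M)=0$, the embedded sphere $\sigma(\Sigma_k)$ bounds a compact domain $X_k\subset X$. Near its boundary, $X_k$ is mapped into one of the two closed balls in $\Sp^3$ bounded by $\Sigma_k$. Attaching the other ball to $X_k$ produces a closed connected manifold with a local homeomorphism to $\Sp^3$, which must be a homeomorphism. So $\Phi$ maps $X_k$ homeomorphically onto one of the two balls. Let $\sigma_k$ be the inverse. By uniqueness of lifts, $\sigma_k=\sigma$ on the part of $I$ in that ball.

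Since $\sigma$ diverges along $I$, the ball cannot be $\overline B(0,t_k)$. Thus each $\sigma_k$ is defined on $\Sp^3\setminus B(0,t_k)$. These maps agree along $I$, and hence on their common domains. Together they form a section over $\Sp^3\setminus\{0\}$. Its image is open and closed in the connected set $X\setminus\Phi^{-1}(0)$, so $\Phi$ is injective. As $X$ is non-compact, it is conformally equivalent to $\R^3$.

The non-trivial deck transformations are then similarities of $\R^3$ without fixed points, so they are isometries. The Euclidean metric descends to a complete flat metric conformal to $g$.
\end{proof}

\section{A volume criterion for solvability of the Yamabe problem}\label{vol}

In this section $M$ need not be locally conformally flat. Note that $L_g$ has no negative eigenvalue exactly when
\begin{equation}\label{form}
\int_M\big(c_n|\nabla\psi|^2+S_g\psi^2\big)\,dV_g\geq0\quad\text{for all compactly supported Lipschitz }\psi .
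\end{equation}

\subsection{An obstruction to existence}

\begin{lemma}\label{obstr}
If $M$ is non-compact and conformally parabolic, and \eqref{form} holds, then \eqref{Ya} has no positive solution.
\end{lemma}

\begin{proof}
Suppose that $\tilde g$ is conformal to $g$ and $S_{\tilde g}\equiv-n(n-1)$. Inequality \eqref{form} holds for $\tilde g$ as well. We take $\psi=\zeta_j^{n/2}$, with $\zeta_j$ as in the definition of conformal parabolicity. By H\"older's inequality,
\[
\int_M\zeta_j^n\,dV_{\tilde g}\leq C\int_M|\nabla\zeta_j|_{\tilde g}^n\,dV_{\tilde g}=C\int_M|\nabla\zeta_j|_g^n\,dV_g\to0 .
\]
This contradicts $\zeta_j\to1$.
\end{proof}

\subsection{Existence and the proof of Theorem \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmC}]
After scaling $g$, there is a non-empty compact set $K$ such that $S_g\leq-n(n-1)$ outside the interior of $K$.

(i) We first show that $U_M>0$. If $L_g$ has a negative eigenvalue, then a small multiple of a first Dirichlet eigenfunction, extended by zero, is a non-trivial sub-solution, as in \cite{AMb}. So assume that \eqref{form} holds and that the volume is infinite.

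Let $T=\max(S_g,-n(n-1))$. The function $q=T+n(n-1)$ is non-negative and supported in $K$. On a smooth domain $D\Subset M$ containing $K$, the constants $0$ and $1$ are a sub- and a super-solution of
\[
-c_n\Delta_gw+Tw+n(n-1)w^p=0\ \text{ in }D,\qquad w=1\ \text{ on }\partial D .
\]
So this problem has a solution with $0\leq w\leq1$. Since $S_g\leq T$, it is a sub-solution of \eqref{Ya}, and hence $w\leq u_D$. Applying \eqref{form} to $\psi=1-w$, we obtain
\[
0\leq\int_D\big(c_n|\nabla\psi|^2+T\psi^2\big)=\int_D\psi\,\big(T+n(n-1)w^p\big)
=\int_Dq\psi-n(n-1)\int_D(1-w)(1-w^p).
\]
If $U_M\equiv0$, then $w\to0$ locally uniformly as $D$ exhausts $M$. Fatou's lemma then gives $n(n-1)\Vol_g(M)\leq\int_Kq$, a contradiction. Thus $U_M>0$.

If the minimum of $u_D$ is attained outside $K$, then \eqref{Ya} shows that it is at least $1$. Hence $u_D\geq\min(1,\min_KU_M)$ for every $D\supset K$, and so $\inf U_M>0$.

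(ii) Since $g$ is complete and has finite volume, the usual cut-offs $\zeta_j$ of the distance function satisfy $\int_M(|\nabla\zeta_j|^2+|\nabla\zeta_j|^n)\to0$. By Lemma \ref{obstr}, \eqref{Ya} has no positive solution.

By \eqref{form} and \cite{FS}, there is a positive solution of $L_g\varphi=0$ on $M$. It is superharmonic outside $K$. Fix $0<\delta<\min_K\varphi$. Then $w=(\delta-\varphi)_+$ is bounded and subharmonic on $M$, and it vanishes on $K$. Caccioppoli's inequality gives
\[
\int_M\zeta_j^2|\nabla w|^2\leq4\int_Mw^2|\nabla\zeta_j|^2\to0 .
\]
So $w\equiv0$, that is, $\varphi\geq\delta$. The scalar-flat metric $\varphi^{4/(n-2)}g$ is therefore complete.
\end{proof}

\subsection{Manifolds which are locally conformally flat near infinity}

\begin{proof}[Proof of Corollary \ref{corD}]
Assume (a) and (b). By Theorem \ref{thmA}, each of the finitely many components of $M\setminus K$ has a complete conformal metric of scalar curvature $-n(n-1)$. Interpolating with $g$ in a compact neighbourhood of $K$, we obtain a complete conformal metric on $M$ which satisfies \eqref{neg}. If its volume is finite, then $M$ is conformally parabolic, and so $L_g$ has a negative eigenvalue by (b). In either case, Theorem \ref{thmC}(i) shows that $M$ is solvable.

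Conversely, let $\tilde g$ be a complete conformal metric with $S_{\tilde g}\equiv-n(n-1)$. Then (b) follows from Lemma \ref{obstr}. Let $d$ be a smooth positive function on $M\setminus K$ which equals $\dist_{\tilde g}(\cdot,K)$ near $K$ and equals $1$ outside a compact subset of $M$. The scalar curvature of $d^{-2}\tilde g$ tends to $-n(n-1)$ at $\partial K$. On each component of $M\setminus K$, this metric is complete, has infinite volume and satisfies \eqref{neg}. Each component is therefore solvable by Theorem \ref{thmC}, and (a) follows from Theorem \ref{thmA}.
\end{proof}

It remains open to find a comparable criterion for manifolds which are neither locally conformally flat nor uniformly scalar-negative near infinity.

\end{document}
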